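# Maximally restricted textures of the minimal seesaw model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many texture zeros and equalities the Dirac mass matrix $M_{\rm D}$ of the minimal seesaw model can sustain. For a diagonal right-handed mass matrix $M_{\rm R}={\rm diag}(M_1,M_2)$ the maximum is four, and we find all textures that reach it. Up to $\mu\leftrightarrow\tau$ and the labelling of the heavy neutrinos, there is exactly one for the normal mass ordering and there are exactly three for the inverted ordering. The normal-ordering texture has four low-energy parameters and can be solved in closed form. Together with the sign of the baryon asymmetry from $N_1$-dominated leptogenesis, the present data select $\sin^2\theta_{23}=0.470\pm0.005$, $\delta\simeq263^\circ$ and $M_2/M_1\simeq6.8$. We also show that no texture with only three independent entries in $M_{\rm D}$ and $M_{\rm R}$ together is viable, even if these entries are complex.

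## 1 Introduction

Neutrino oscillations require at least two massive neutrinos. The smallest type-I seesaw model [1] that provides them, and that also allows leptogenesis [2], contains two right-handed neutrinos [3, 4]. With diagonal charged-lepton masses it gives

$$M_\nu=-M_{\rm D}M_{\rm R}^{-1}M_{\rm D}^T=U D_\nu U^T ,\qquad D_\nu={\rm diag}(m_1,m_2,m_3), \tag{1}$$

where $M_{\rm D}$ is a $3\times2$ matrix. One has $m_1=0$ for the normal ordering (NO) and $m_3=0$ for the inverted ordering (IO). We write $U$ in the standard parametrization, multiplied on the right by ${\rm diag}(1,e^{i\sigma},1)$.

Recent global fits [5, 6] include the JUNO data [7] and favor NO. Define $r^2=\Delta m^2_{21}/|\Delta m^2_{3\ell}|$, with $\ell=1$ for NO and $\ell=2$ for IO. We call a texture *viable* if, for some $\delta$ and $\sigma$, it reaches the region

$$0.285\le s_{12}^2\le0.325,\quad 0.020\le s_{13}^2\le0.0245,\quad 0.41\le s_{23}^2\le0.59,\quad 0.167\le r\le0.177 . \tag{2}$$

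This region contains the $3\sigma$ ranges for both orderings of Ref. [6] and of the ATM-IC23 analysis of Ref. [5]. For predictions we use the NO results of the latter:

$$\begin{gathered}s_{12}^2=0.3039\pm0.0055,\qquad s_{13}^2=0.02240\pm0.00055,\\ \Delta m^2_{21}=(74.51\pm0.70)\ {\rm meV}^2,\qquad \Delta m^2_{31}=(2514\pm15)\ {\rm meV}^2 ,\end{gathered}\tag{3}$$

where the errors have been symmetrized.

The model becomes predictive when some entries of $M_{\rm D}$ vanish or coincide. We count each independent zero or equality as one *condition*. Two zeros with a diagonal $M_{\rm R}$ [3] are possible only for IO [8], and Barreiros, Felipe and Joaquim [9] have combined two zeros with three equal entries in that case.

The closest work to ours is that of Zhao, Sun and Jiang [10]. They considered

$$\text{Scenario A: } M_{\rm R}={\rm diag}(M_1,M_2),\qquad \text{Scenario B: } M_{\rm R}=\begin{pmatrix}0&M\\M&0\end{pmatrix},$$

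and found numerically viable textures with up to three conditions. In Scenario A they studied NO, one zero, and equalities within a column. Their most restricted textures in that scenario have five low-energy parameters and leave $M_2/M_1$ free. Wang and Zhao [11] have recently combined one zero with a single CP phase, which leaves eight parameters in total.

Goswami, Khan and Watanabe [12] surveyed textures with only three independent entries in $M_{\rm D}$ and $M_{\rm R}$ together. They took all parameters to be real and left the complex case open. The littlest seesaw [13] has three low-energy parameters, but it needs a numerical ratio such as $1:3:1$ within a column. It predicts $s_{12}^2=0.318$, which is $2.6\sigma$ above Eq. (3).

In this paper we allow zeros and equalities in arbitrary positions, complex entries and both orderings. In section 2 we find all viable textures with four conditions in Scenario A and show that five conditions are impossible. In section 3 we show that Scenario B admits no texture with four conditions, and we settle the complex case of Ref. [12]. All exclusions are analytical and hold throughout the region (2). We work at tree level and neglect renormalization-group running.

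## 2 In the scenario of a diagonal $M_{\rm R}$

Here $M_1$ and $M_2$ are the physical masses, which are real and positive. An equality means equality of complex numbers in this basis.

### 2.1 Candidate textures of $M_{\rm D}$

Four conditions mean that every entry of $M_{\rm D}$ is $0$, $x$ or $y$, with $x$ and $y$ complex. We write $M_{\rm D}=x\,(a,b)$ and

$$t=y/x,\qquad u=|t|^2,\qquad q=2\,{\rm Re}\,t,\qquad n=a\times b .$$

For any $M_{\rm R}$, Eq. (1) has the form $M_\nu=(a,b)K(a,b)^T$ with a symmetric $2\times2$ matrix $K$. Thus $M_\nu n=0$. If $j$ labels the massless state and $m_+>m_-$ are the nonzero masses, then

$$n_\alpha\propto U_{\alpha j}^*,\qquad m_+m_-=|\det K|\,|n|^2 . \tag{4}$$

In the region (2) the three $|U_{\alpha j}|$ are nonzero and not all equal. This has two consequences.

First, five conditions are impossible for any $M_{\rm R}$. The entries of $a$ and $b$ would be $0$ or $1$, so that $n_\alpha\in\{0,\pm1\}$.

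Second, no row of $M_{\rm D}$ can vanish and no two rows can be parallel. Each of the five row types $(0,*)$, $(*,0)$, (equal entries), $(x,y)$ and $(y,x)$ therefore occurs at most once. We choose three types and identify textures related by row permutations, by the interchange of the columns, or by $x\leftrightarrow y$. This leaves the eleven classes of Table 1. Numerical indices on $n$ and on matrices in flavor space will refer to the rows in the order listed there.

**Table 1.** All candidate textures with four conditions. The flavors have not yet been assigned to the rows.

| class | rows of $(a,b)$ | $n$ | $a^\dagger b$ |
|---|---|---|---|
| T1 | $(0,1),(1,1),(1,t)$ | $(t-1,\,1,\,-1)$ | $1+t$ |
| T2 | $(0,1),(1,1),(t,1)$ | $(1-t,\,t,\,-1)$ | $1+t^*$ |
| T3 | $(0,1),(t,t),(1,t)$ | $(t^2-t,\,1,\,-t)$ | $u+t$ |
| T4 | $(0,1),(t,t),(t,1)$ | $t\,(1-t,\,1,\,-1)$ | $u+t^*$ |
| T5 | $(0,1),(1,t),(t,1)$ | $(1-t^2,\,t,\,-1)$ | $q$ |
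| T6 | $(1,1),(1,t),(t,1)$ | $(1-t)(1+t,\,-1,\,-1)$ | $1+q$ |
| T7 | $(0,1),(1,0),(1,t)$ | $(t,\,1,\,-1)$ | $t$ |
| T8 | $(0,1),(1,0),(t,t)$ | $(t,\,t,\,-1)$ | $u$ |
| T9 | $(0,1),(t,0),(1,1)$ | $(t,\,1,\,-t)$ | $1$ |
| T10 | $(0,1),(t,0),(t,1)$ | $(t,\,t,\,-t)$ | $t^*$ |
| T11 | $(0,1),(t,0),(1,t)$ | $(t^2,\,1,\,-t)$ | $t$ |

In Scenario A we remove an overall phase and obtain

$$M_\nu=A\,aa^T+B\,bb^T,\qquad A=|x|^2/M_1,\qquad B=|x|^2/M_2 . \tag{5}$$

Let $V=(\sqrt A\,a,\sqrt B\,b)$, $\widetilde m=V^\dagger V$ and $H=M_\nu M_\nu^\dagger=UD_\nu^2U^\dagger$. Then $H=V\widetilde m^TV^\dagger$, and hence

$$m_+^2+m_-^2=\widetilde m_{11}^2+\widetilde m_{22}^2+2\,{\rm Re}(\widetilde m_{12}^2),\qquad m_+m_-=\det\widetilde m . \tag{6}$$

We denote the entries of $M_\nu$ by $M_{\alpha\beta}$.

### 2.2 Maximal textures for the normal ordering

We first collect the bounds implied by Eq. (2). Define

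$$X=s_{12}^2c_{13}^2,\quad Y=s_{13}^2,\quad w=X+Y,\quad d=\frac{2(1-w)}{w},\quad P=m_2m_3w,$$

$$m_\beta^2=H_{ee}=m_2^2X+m_3^2Y,\qquad g=\frac{m_\beta^2}{P},\qquad \zeta=\frac{m_\beta^2}{|M_{ee}|^2}.$$

Eq. (4) becomes

$$|n_e|^2=\tfrac d2\left(|n_\mu|^2+|n_\tau|^2\right),\qquad P=|\det K|\left(|n_\mu|^2+|n_\tau|^2\right). \tag{7}$$

In units of $m_3$, the region (2) gives

$$\begin{gathered}0.278<X\le0.3185,\qquad 0.299<w<0.342,\qquad 3.84<d<4.69,\\ 0.0277<m_\beta^2<0.0345,\qquad 0.0499<P<0.0606,\qquad 0.45<g<0.70 .\end{gathered}\tag{8}$$

In particular, $|n_e|$ is strictly larger than $|n_\mu|$ and $|n_\tau|$.

Next we apply the triangle inequality to $U_{\alpha1}$ and to $M_{\alpha\beta}=rU_{\alpha2}U_{\beta2}+U_{\alpha3}U_{\beta3}$. We use $|U_{\alpha2}|^2\le1-|U_{\alpha3}|^2$ and $2|U_{\mu2}U_{\tau2}|\le1-X$. For $\alpha=\mu,\tau$ the result is

$$\begin{gathered}0<|M_{ee}|<0.081,\qquad 0<|M_{e\alpha}|\le m_\beta<0.186,\qquad |U_{\alpha1}|>0.24,\\ |M_{\alpha\alpha}|>0.29,\qquad 0.41<|M_{\mu\tau}|<0.56 .\end{gathered}\tag{9}$$

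Finally,

$$|H_{\mu\mu}-H_{\tau\tau}|\le c_{13}^2|\cos2\theta_{23}|+r^2w<0.19,\qquad \zeta\ge\frac{r^2X+Y}{(rX+Y)^2}>5 . \tag{10}$$

To check the last inequality, note that $r^2X+Y-5(rX+Y)^2$ decreases with $r$ and $X$ and increases with $Y$. It is still positive at $(r,X,Y)=(0.177,0.3185,0.020)$.

We now go through Table 1.

**T7–T11.** These give $M_{12}=0$, which Eq. (9) forbids.

**T6.** Since $|n_2|=|n_3|$, the first row is $e$ and $|1+t|^2=d$. Thus $|t|<3.17$. But then $|M_{\mu\tau}|=|tM_{ee}|<0.26$, contrary to Eq. (9).

**The position of the zero in T1–T5.** Here $M_{1\beta}=Bb_\beta$. Suppose that the first row is $\mu$ or $\tau$. By Eq. (9), $|b_e|$ is then smaller than the moduli of both other entries of $b$, so $b_\mu=b_\tau=1$, $b_e=t$ and $|t|<1$. This can happen only in T1, T4 and T5, and in none of them is $|n_e|$ then strictly the largest component. Hence the first row is $e$, and

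$$M_{ee}=B,\qquad |b|^2=\zeta>5 . \tag{11}$$

**T2.** Here $|b|^2=3$, which violates Eq. (11).

**T3.** Here $u>2$ and $P=AB(1+u)$. Therefore

$$H_{22}-H_{33}=u^2(A+B)^2-|A+Bt^2|^2\ \ge\ \frac{u-1}{u+1}\left(\frac{P^2}{B^2}+2Pu\right)>0.19 ,$$

which violates Eq. (10).

**T4.** Here $u>3$, $P=2ABu$ and $q=1+u-d$. One finds

$$H_{22}-H_{33}=m_\beta^2(u-1)+P\left[u-{\rm Re}(t^2)/u\right].$$

For $u\ge4$ this is at least $3(m_\beta^2+P)>0.23$. For $3<u<4$ we have $|q|<1.2$, so ${\rm Re}(t^2)=q^2/2-u<0$, and the difference exceeds $2m_\beta^2+3P>0.20$. Both cases violate Eq. (10).

**T5.** Since $a^\dagger b$ is real, $H=W^2$ with $W=VV^\dagger$. Thus $W=UD_\nu U^\dagger$, and its $ee$ entry gives $B=rX+Y$. With $f=Y/B$ we have $f<0.346$ and

$$\zeta=2+u=\frac{(1-f)^2}{X}+\frac{f^2}{Y},\qquad B\zeta=r+(1-r)f .$$

The trace of $W$ and the difference $W_{33}-W_{22}$ give

$$A(1+u)+B\zeta=1+r,\qquad (A-B)(u-1)=\pm(1-r)c_{13}^2\cos2\theta_{23}+rw\,\frac{u-1}{u+1}.$$

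Eliminating $A$, we obtain

$$c_{13}^2|\cos2\theta_{23}|=\frac{\zeta-3}{\zeta-1}\,(1+Y-2f). \tag{12}$$

If $f\le0.32$, the right-hand side exceeds $0.19$ because $\zeta>5$. If $f>0.32$, then $\zeta>5.5$ and it exceeds $0.182$. Eq. (2) requires $|\cos2\theta_{23}|\le0.18$, so T5 is excluded.

**T1.** The only remaining class consists of the two textures

$$M_{\rm D}^{(\mu)}=\begin{pmatrix}0&x\\x&y\\x&x\end{pmatrix},\qquad M_{\rm D}^{(\tau)}=\begin{pmatrix}0&x\\x&x\\x&y\end{pmatrix}. \tag{13}$$

Each is one of the three-condition textures of Ref. [10] with a further equality between the two columns. The phase of that equality removes one low-energy parameter, and its modulus fixes $M_2/M_1$.

The four parameters $A$, $B$, ${\rm Re}\,t$ and ${\rm Im}\,t$ can be found exactly. Eqs. (7) and (11) give

$$u=\zeta-2,\qquad q=\zeta-1-d,\qquad B=\frac{m_\beta}{\sqrt\zeta},\qquad A=\frac{P}{2B}. \tag{14}$$

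The first relation in Eq. (6) reads $m_2^2+m_3^2=4A^2+B^2\zeta^2+P\,{\rm Re}[(1+t)^2]$, where ${\rm Re}[(1+t)^2]=\tfrac12(\zeta-d)^2+\tfrac52-\zeta$. With $\gamma=g+1/g-1$ it becomes

$$(\zeta-d)^2+2\gamma\zeta+5=2(m_2^2+m_3^2)/P .$$

By Eq. (8) the two roots have opposite signs. Hence

$$\zeta=d-\gamma+\sqrt{2(m_2^2+m_3^2)/P-5-2d\gamma+\gamma^2}. \tag{15}$$

Conversely, if $q^2<4u$, Eqs. (14) and (15) define a matrix with the prescribed values of $m_2m_3$, $m_2^2+m_3^2$, $|U_{e1}|$ and $H_{ee}$. It therefore has the prescribed masses, $\theta_{12}$ and $\theta_{13}$. Only the sign of ${\rm Im}\,t$ is left open.

All other low-energy observables are now predicted. In the next equations the upper sign refers to $M_{\rm D}^{(\mu)}$ and the lower sign to $M_{\rm D}^{(\tau)}$. First,

$$|M_{ee}|=\frac{m_\beta}{\sqrt\zeta},\qquad \frac{M_2}{M_1}=\frac AB=\frac{\zeta}{2g}. \tag{16}$$

Since $|U_{\mu1}|=|U_{\tau1}|$, we have $H_{\tau\tau}-H_{\mu\mu}=\Delta m^2_{32}c_{13}^2\cos2\theta_{23}$. Evaluating the left-hand side from Eq. (5) gives the sum rule

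$$\cos2\theta_{23}=\pm\,\frac{P(\zeta-1-q^2/2)-m_\beta^2(\zeta-3)}{c_{13}^2\,\Delta m^2_{32}} . \tag{17}$$

The equality $|U_{\mu1}|=|U_{\tau1}|$ also implies the known relation [14]

$$\cos\delta=-\cot2\theta_{23}\;\frac{s_{12}^2-c_{12}^2s_{13}^2}{s_{13}\sin2\theta_{12}} . \tag{18}$$

The Jarlskog invariant $J\propto\sin\delta$ obeys $\Delta m^2_{32}J={\rm Im}(U_{e1}^*U_{\mu1}H_{e\mu})$. Here $U_{e1}^*U_{\mu1}=n_en_\mu^*/|n|^2$, while $H_{12}=B[A(1+t)+B\zeta]$ and $H_{13}=B[A(1+t)+B\zeta t^*]$. Thus

$$J=\mp\,\frac{w\,(2m_\beta^2+Pq)}{4\,\Delta m^2_{32}}\;{\rm Im}\,t . \tag{19}$$

The Majorana phase follows from $B=|m_2Xe^{2i(\sigma+\delta)}+m_3Y|$ and from the invariant ${\rm Im}[M_{ee}^*(HM_\nu)_{ee}]$. The latter gives

$$\sin2(\sigma+\delta)=-\frac{AB^3(2+q)\,{\rm Im}\,t}{m_2m_3\,\Delta m^2_{32}\,XY}. \tag{20}$$

The central values in Eq. (3) give $d=4.2599$, $P=138.28\ {\rm meV}^2$, $m_\beta^2=78.45\ {\rm meV}^2$ and $\gamma=1.3300$. Hence $\zeta=7.713$, $q=2.453$ and

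$$A=21.68\ {\rm meV},\qquad B=3.189\ {\rm meV},\qquad t=1.227\pm2.051\,i . \tag{21}$$

The resulting predictions are listed in Table 2.

**Table 2.** Predictions of the textures in Eq. (13). The last column is derived in section 2.4.

| texture | ${\rm Im}\,t$ | $s_{23}^2$ | $\delta$ | $\sigma$ | sign of $Y_{\rm B}$ |
|---|---|---|---|---|---|
| $M_{\rm D}^{(\mu)}$ | $+$ | 0.470 | $263^\circ$ | $64^\circ$ | $+$ |
| $M_{\rm D}^{(\mu)}$ | $-$ | 0.470 | $97^\circ$ | $116^\circ$ | $-$ |
| $M_{\rm D}^{(\tau)}$ | $+$ | 0.530 | $83^\circ$ | $64^\circ$ | $+$ |
| $M_{\rm D}^{(\tau)}$ | $-$ | 0.530 | $277^\circ$ | $116^\circ$ | $-$ |

Propagating the errors in Eq. (3) as independent gives $\pm0.005$ for $s_{23}^2$ and $\pm1.4^\circ$ for $\delta$. In all four cases

$$|M_{ee}|=(3.19\pm0.05)\ {\rm meV},\qquad M_2/M_1=6.8\pm0.1 .$$

Both values of $s_{23}^2$ lie in the region (2). The textures in Eq. (13) are therefore viable, and they are the only viable four-condition textures for NO.

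### 2.3 Maximal textures for the inverted ordering

For IO, Eqs. (2) and (4) require

$$0.18<|n_e/n_\alpha|<0.25\quad(\alpha=\mu,\tau),\qquad 1/1.2<|n_\mu/n_\tau|<1.2 . \tag{22}$$

These conditions do not depend on $M_{\rm R}$. They exclude T10, where the $|n_\alpha|$ are equal, and T11, where they form a geometric progression. For the other classes, trying each row as $e$ confines $t$ to the domains in Table 3. The omitted assignments in T3 and T5 are inconsistent with Eq. (22). For example, taking row 3 of T5 as $e$ would require both $|t|>4$ and $|t^2-1|<1.2|t|$.

**Table 3.** Domains of $t$ for IO, with lower bounds valid on each domain. The quantity $\Gamma$ is defined in section 3.

| class | domain | $\lvert{\rm Re}\,a^\dagger b\rvert\ge$ | $\Gamma\ge$ |
|---|---|---|---|
| T1 | $\lvert t-1\rvert\le1/4$ | 1.75 | 0.9 |
| T2 | $\lvert t-1\rvert\le1/4$ | 1.75 | 0.5 |
| T2 | $\lvert t\rvert\le1/4$ | 0.75 | 0.4 |
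| T2 | $4\le\lvert t\rvert\le5.6$ | 0 | 3 |
| T3 | $\lvert t-1\rvert\le1/4$ | 1.3 | 0.5 |
| T4 | $\lvert t-1\rvert\le1/4$ | 1.3 | 1/16 |
| T5 | $\lvert t^2-1\rvert\le1/4$ | 1.7 | 0.2 |
| T5 | $\lvert t\rvert\le1/4$ | 0 | 1/16 |
| T6 | $\lvert t+1\rvert\le1/4$ | 0.5 | 0.5 |
| T7 | $0.18\le\lvert t\rvert\le1/4$ | 0 | 0.5 |
| T8 | $4\le\lvert t\rvert\le5.6$ | 16 | 15 |
| T9 | $4\le\lvert t\rvert\le5.6$ | 1 | see section 3 |

Eq. (6) implies

$$(m_2-m_1)^2=(\widetilde m_{11}-\widetilde m_{22})^2+4({\rm Re}\,\widetilde m_{12})^2 . \tag{23}$$

Since $(m_2-m_1)/\sqrt{m_1m_2}<0.016$ and $\widetilde m_{11}\widetilde m_{22}\ge m_1m_2$, we need $|{\rm Re}\,a^\dagger b|<0.008\,|a||b|$. Wherever the third column of Table 3 is nonzero, $|{\rm Re}\,a^\dagger b|>0.1\,|a||b|$. Only three cases survive, from T2, T5 and T7 respectively:

$$\begin{pmatrix}y&x\\0&x\\x&x\end{pmatrix},\qquad\begin{pmatrix}x&y\\0&x\\y&x\end{pmatrix},\qquad\begin{pmatrix}0&x\\x&0\\x&y\end{pmatrix}, \tag{24}$$

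together with their $\mu\leftrightarrow\tau$ partners. The third is of the type studied in Ref. [9].

We now show that all three are viable. Fix $m_1$, $m_2$ and $Y$. The condition $|n_e|^2=Y|n|^2$ reads, in the three cases,

$$2u+2-q=1/Y,\qquad (1+u)(2+u)-q^2=u/Y,\qquad u+2=u/Y .$$

It determines $u$ as a continuous function of $q$, where we take the small root in the second case. Eq. (4) then fixes $AB$, and Eq. (23) fixes $\widetilde m_{11}-\widetilde m_{22}$ up to a sign.

Increase ${\rm Re}\,a^\dagger b$ from zero until the two branches meet, and return along the other branch. On this path $q$ stays within $0.14$ of $-2$ in the first case and within $0.03$ of zero in the other two, so $q^2<4u$ throughout. The masses and $\theta_{13}$ are constant along the path.

At the two ends of the path ${\rm Re}\,\widetilde m_{12}=0$, so $\widetilde m^T=m_1m_2\,\widetilde m^{-1}\pm(m_2-m_1)\,{\rm diag}(1,-1)$. The matrix $V\widetilde m^{-1}V^\dagger$ is the projector onto the massive states, and its $ee$ entry is $c_{13}^2$. Therefore

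$$\frac{H_{ee}-m_1m_2c_{13}^2}{m_2-m_1}=\pm\left(\widetilde m_{11}\frac{|a_e|^2}{|a|^2}-\widetilde m_{22}\frac{|b_e|^2}{|b|^2}\right). \tag{25}$$

Here $\widetilde m_{11}$ and $\widetilde m_{22}$ are at least $m_1$ and differ by less than $2\%$. One of the two fractions exceeds $0.94$ and the other is at most $1/3$. Thus Eq. (25) takes opposite signs at the two ends, with modulus above $0.6\,m_1$.

In terms of the mixing angles, the left-hand side equals $c_{13}^2(m_2s_{12}^2-m_1c_{12}^2)$. In the region (2) its modulus is below $0.43\,m_1$. By continuity, every allowed $\theta_{12}$ is attained on the path.

Finally, $\tan\theta_{23}=|n_\mu/n_\tau|$ gives $s_{23}^2\simeq0.534$, $0.524$ and exactly $1/2$ for the three textures at $Y=0.0224$. For their partners $s_{23}^2\to1-s_{23}^2$. All these values lie in the region (2).

### 2.4 Implications for leptogenesis

We return to the NO textures in Eq. (13). Their only phase is that of $t$, and Eq. (16) shows that $N_1$ is the lighter heavy neutrino. The sign of the baryon asymmetry $Y_{\rm B}$ is therefore tied to that of $\sin\delta$. Links of this kind go back to Ref. [3] and occur also in the models of Refs. [13, 15].

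As in Ref. [10], we keep only the $N_1$ contribution and work in the two-flavor regime. The results of this subsection depend on that approximation. With $h=M_{\rm D}^\dagger M_{\rm D}$ and $v=174$ GeV, the CP asymmetries are [16]

$$\varepsilon_\alpha=\frac{{\rm Im}\left[(M_{\rm D})^*_{\alpha1}(M_{\rm D})_{\alpha2}\,(h_{12}{\cal F}+h_{12}^*{\cal G})\right]}{8\pi v^2h_{11}} .$$

Here $\xi=M_2^2/M_1^2$, ${\cal G}=1/(1-\xi)$ and

$${\cal F}=\sqrt\xi\left[\frac{2-\xi}{1-\xi}+(1+\xi)\ln\frac{\xi}{1+\xi}\right].$$

For $M_{\rm D}^{(\mu)}$ one obtains $\varepsilon_e=0$ and

$$\varepsilon_\mu=\frac{AM_1\,{\rm Im}\,t}{16\pi v^2}\left[(1+q){\cal F}+{\cal G}\right],\qquad \varepsilon_\tau=\frac{AM_1\,{\rm Im}\,t}{16\pi v^2}\left[{\cal F}-{\cal G}\right]. \tag{26}$$

For $M_{\rm D}^{(\tau)}$ these two expressions are interchanged. The washout masses of the $\mu$ and $\tau$ flavors both equal $A$, so that [17]

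$$Y_{\rm B}=-\frac{28}{79}\,(4\times10^{-3})\left[\varepsilon_\mu\,\kappa\!\left(\tfrac{417}{589}A\right)+\varepsilon_\tau\,\kappa\!\left(\tfrac{390}{589}A\right)\right], \tag{27}$$

with $1/\kappa(m)\simeq3.3\ {\rm meV}/m+(m/0.55\ {\rm meV})^{1.16}$.

Eq. (21) gives ${\cal F}=-0.223$ and ${\cal G}=-0.022$. The two brackets in Eq. (26) are then $-0.794$ and $-0.201$. As both are negative, $Y_{\rm B}$ has the sign of ${\rm Im}\,t$ for any positive efficiency factors. By Eq. (19), a positive $Y_{\rm B}$ requires $\sin\delta<0$ in the lower octant of $\theta_{23}$ and $\sin\delta>0$ in the upper octant.

The values $\delta=83^\circ$ and $97^\circ$ lie outside the $3\sigma$ ranges of both global fits [5, 6]. Only the first line of Table 2 remains. Its value of $s_{23}^2$ is within $1\sigma$ of the result $0.480^{+0.076}_{-0.015}$ of Ref. [5]. Its phase $\delta=1.46\pi$ is outside the present $1\sigma$ ranges but inside the $2\sigma$ range $(0.92,1.65)\pi$ of Ref. [6].

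For this solution Eq. (27) gives $Y_{\rm B}\simeq8.8\times10^{-22}M_1/{\rm GeV}$. The observed value $Y_{\rm B}\simeq8.7\times10^{-11}$ then fixes the last parameter:

$$M_1\simeq1\times10^{11}\ {\rm GeV},\qquad M_2\simeq7\times10^{11}\ {\rm GeV}.$$

Both masses lie in the two-flavor regime, as assumed.

## 3 In the scenario of $M_{\rm R}$ having one independent entry

A four-condition texture would have only three low-energy parameters if all nonzero entries of $M_{\rm R}$ were equal. We allow this restriction to be imposed either on $M_{\rm R}$ or, as in Ref. [12], on $M_{\rm R}^{-1}$. Up to the interchange of $N_1$ and $N_2$, the nonsingular possibilities are

$$K\propto\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad K=C\begin{pmatrix}0&1\\1&k\end{pmatrix}\quad(k=0,\pm1). \tag{28}$$

Scenario B is the case $k=0$.

The first possibility is Scenario A with $A=B$. For NO it is excluded by $A/B=\zeta/(2g)>3$. For IO, Eq. (23) would require $|a|^2/|b|^2$ to be within $2\%$ of unity. For the textures in Eq. (24) this ratio is $(1+u)/3>5$, $(1+u)/(2+u)<0.52$ and $2/(1+u)>1.8$, so all three are excluded.

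For the second possibility, $M_\nu=C(a'b^T+ba'^T)$ with $a'=a+kb/2$. Its nonzero singular values are $|C|(|a'||b|\pm|a'^\dagger b|)$. Together with Eq. (4) this gives

$$\left|2a^\dagger b+k|b|^2\right|=\lambda\,|n|,\qquad \lambda=\frac{m_+-m_-}{\sqrt{m_+m_-}} . \tag{29}$$

The region (2) requires $\lambda^2>3.8$ for NO and $0<\lambda<0.016$ for IO. For $k=\pm1$, both orders of the columns in Table 1 must be considered.

### 3.1 Normal ordering

The diagonal entries $M_{\alpha\alpha}=Cb_\alpha(2a_\alpha+kb_\alpha)$ cannot vanish. Hence $b$ has no zero, and for $k=0$ neither has $a$. This leaves T1–T5 with the columns as listed and $k=\pm1$, and T6 with any $k$. In T6, interchanging the columns only permutes the rows.

**T1–T4.** The second row is $(s,s)$ with $s=1$ or $t$, so $M_{12}=Cs(1+k)$ and $n_3=-s$. For $k=-1$ the entry $M_{12}$ vanishes. For $k=1$, Eq. (4) gives $|M_{12}|=2\sqrt r\,|U_{\alpha1}|$, where $\alpha$ is the flavor of the third row. If $\alpha=e$, then $|M_{\mu\tau}|>0.66$. Otherwise $|M_{e\mu}|$ or $|M_{e\tau}|$ exceeds $0.19$. Each of these results contradicts Eq. (9).

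**T5.** Here $|M_{12}|=|M_{13}|=|C||1+kt|$, so by Eq. (9) the first row is $e$. We then have

$$g=\frac{3+2u+2kq}{1+u},\qquad |n|^2=\frac{1+u}{w},\qquad 2a^\dagger b+k|b|^2=k(g-1)(1+u).$$

Eq. (7) gives $(u-1)^2\le|1-t^2|^2=d(1+u)/2$, and so $u<4.7$. Thus $\lambda^2=w(1-g)^2(1+u)<0.6$, which is too small.

**T6.** As in section 2.2, the first row is $e$ and $|t|<3.17$. For $k=0$ or $1$ we have $|M_{33}/M_{ee}|=|2t+k|/(2+k)<3.17$, whereas Eq. (9) requires more than $3.5$.

For $k=-1$ the first row of $M_\nu$ is $C(1,1,t)$. With $L=|1-t|^2=2+2u-d$ one finds

$$g=\frac{2+u}{2L},\qquad |n|^2=(4g-1)L^2,\qquad 2a^\dagger b-|b|^2=2(g-1)L .$$

Thus $\lambda^2=4(1-g)^2/(4g-1)<1.6$, which is again too small.

### 3.2 Inverted ordering

For $k=0$, Eq. (29) requires $|a^\dagger b|<0.008\,|n|\le0.008\,|a||b|$. Only the three textures in Eq. (24) can satisfy this. The first has $|a^\dagger b|\ge3$ with $|n|<7.1$, and the third has $|a^\dagger b|\ge0.18$ with $|n|<1.5$. Both are excluded. The second gives

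$$|M_{ee}|=2|Cn_e|=2s_{13}\sqrt{m_1m_2}<0.32\,m_2 ,$$

whereas Eq. (2) requires $|M_{ee}|\ge c_{13}^2(m_1c_{12}^2-m_2s_{12}^2)>0.33\,m_2$. It is excluded as well.

For $k=\pm1$, let $\Gamma$ be the smallest of the four numbers $\big|2a^\dagger b\pm|a|^2\big|$ and $\big|2a^\dagger b\pm|b|^2\big|$. Lower bounds on $\Gamma$ are given in Table 3. They follow by taking real parts, except for T2 at large $|t|$, where one uses $|1+t|\ge3$ and $1+u-2|1+t|\ge7$. The two closest cases are

$$\text{T4: }\ \Gamma\ge|1+t|^2-3\ge\tfrac1{16},\qquad \text{T5 at small }|t|\text{: }\ \Gamma\ge1+u-4|t|\ge\tfrac1{16},$$

and both have $|n|<1.8$. For T1–T8 the table gives $\Gamma>0.03\,|n|$, contrary to Eq. (29).

For T9 the four numbers are $u+3$, $u-1$, $4$ and $0$, while $|n|<8$. The first three make $\lambda$ too large, and the last gives $m_1=m_2$.

No four-condition texture of $M_{\rm D}$ is therefore viable with any of the matrices in Eq. (28). Five conditions were excluded for every $M_{\rm R}$ in section 2.1. It follows that $M_{\rm D}$ and $M_{\rm R}$ must together contain at least four independent entries. The textures in Eqs. (13) and (24) attain this minimum.

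## 4 Summary

We have determined the limit to which zeros and equalities can restrict the minimal seesaw model, for both mass orderings and for complex entries.

For Scenario A, the maximum number of conditions on $M_{\rm D}$ is four. Up to $\mu\leftrightarrow\tau$ and the labelling of the heavy neutrinos, it is attained only by the texture in Eq. (13) for NO and by the three textures in Eq. (24) for IO. For Scenario B, and for every other $M_{\rm R}$ with one independent entry, four conditions are impossible. This settles the complex case left open in Ref. [12].

The NO texture has one low-energy parameter fewer than the most restricted Scenario A textures of Ref. [10], and five real parameters in total. Given the two mass splittings, $\theta_{12}$ and $\theta_{13}$, it predicts $\theta_{23}$, both CP phases and $M_2/M_1$ in closed form, up to the discrete choices in Table 2. In the $N_1$-dominated approximation, the sign of the baryon asymmetry and the present bounds on $\delta$ select

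$$s_{23}^2=0.470\pm0.005,\quad \delta\simeq263^\circ,\quad \sigma\simeq64^\circ,\quad |M_{ee}|\simeq3.2\ {\rm meV},\quad M_2/M_1\simeq6.8,$$

and the size of the asymmetry gives $M_1\simeq10^{11}$ GeV. A measurement that excludes $|\sin\delta|\simeq1$, or that excludes $|s_{23}^2-1/2|\simeq0.03$, would rule out every four-condition texture for NO in both scenarios.
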